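\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Adj}{Adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rational normal forms in Lie theory:\\ a short proof and the full converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voloshyn proved that every rational Weyl group element $u$ yields a normal form $g=N(g)B(g)\overline{u}N(g)^{-1}$, with $N$ and $B$ rational maps, on a connected complex reductive group. He also proved the converse when $\ell(u)\geq \ell(w_0)-2$. We give a short proof of both statements, with no case analysis and no computations in Chevalley generators. The proof does not need the bound on the length, so it establishes his conjecture that the converse holds for every $u$.
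\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive algebraic group over $\mathbb{C}$. Choose opposite Borel subgroups $\mathcal{B}_\pm$ with unipotent radicals $\mathcal{N}_\pm$, and let $W$ be the Weyl group of the maximal torus $\mathcal{H}:=\mathcal{B}_+\cap\mathcal{B}_-$. We write $w_0$ for the longest element of $W$ and $\overline{u}\in N_G(\mathcal{H})$ for a representative of $u\in W$. This paper concerns a problem posed by D.~Voloshyn in~\cite{V}.

\begin{problem}\label{problem}
For which $u\in W$ can a generic $g\in G$ be written as
\begin{equation}\label{eq:dec}
g=N(g)B(g)\overline{u}N(g)^{-1}
\end{equation}
with rational maps $N:G\dashrightarrow\mathcal{N}_-$ and $B:G\dashrightarrow\mathcal{B}_+$?
\end{problem}

Such an element $u$ is called a \emph{solution}. The choice of $\overline{u}$ is immaterial, since the coset $\mathcal{B}_+\overline{u}$ depends only on $u$. The dichotomy behind our proof is already visible in rank one.

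\begin{example}\label{e:gl2}
Let $G=\GL_2(\mathbb{C})$, and let $n\in\mathcal{N}_-$ have the entry $x$ below the diagonal. Then
\[
n^{-1}gn=\begin{bmatrix} g_{11}+g_{12}x & g_{12}\\ g_{21}+(g_{22}-g_{11})x-g_{12}x^2 & g_{22}-g_{12}x\end{bmatrix}.
\]
This matrix lies in $\mathcal{B}_+\overline{w_0}$ when $g_{12}x=g_{22}$. The equation has at most one root for \emph{every} invertible $g$, generic or not. Membership in $\mathcal{B}_+$ is instead a quadratic equation in $x$, and its two roots collide on a hypersurface in $G$.
\end{example}

The problem comes from cluster algebras. M.~Gekhtman, M.~Shapiro and A.~Vainshtein showed that the Coxeter element $s_1\cdots s_{n-1}$ and the element $w_0$ are solutions for $\GL_n$, in the course of constructing a generalized cluster structure \cite[Lemmas~8.2 and~8.3]{GSV}. For an arbitrary $G$, Voloshyn attached to $u$ an oriented graph $\Gamma(u)$ on a set of positive roots, and called $u$ \emph{rational} if $\Gamma(u)$ is acyclic. His main theorem \cite[Theorem~2.7]{V} says that rational elements are solutions, and that solutions with $\ell(u)\geq\ell(w_0)-2$ are rational. He conjectured that all solutions are rational. Y.~Zhang and Y.~Yang~\cite{ZY} have since classified the rational elements in type $D_r$ for odd $r$. We know of no other proof of the theorem, and of no earlier proof of the conjecture.

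The proof in~\cite{V} starts from the normal form for $w_0$. It builds two sequences of rational maps, relates them by an equivariance property, and shows that they stabilize. For the partial converse, it lists the cycles that can occur in $\Gamma(s_iw_0)$ and $\Gamma(s_is_jw_0)$. These are treated by solving three systems of equations in Chevalley generators, the last of them in radicals.

We work instead with the regular map $(n,b)\mapsto nb\overline{u}n^{-1}$, and we first observe that rationality can be tested on simple roots. The proof then has three steps.
\begin{enumerate}[1)]
\item If $u$ is rational, the map is injective, and hence birational.
\item If the map is birational, its Jacobian determinant vanishes nowhere.
\item If $u$ is not rational, a shortest cycle of simple roots produces a zero of this determinant.
\end{enumerate}
The length of $u$ plays no role, so these steps prove the theorem and the conjecture at once. The test on simple roots also gives a brief proof of the other theorem of~\cite{V}, which says that the rational elements form a connected graph.

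No result of~\cite{V} is assumed, but we take several ideas from it. The map above, the operator~\eqref{eq:operator} and the parabolic inclusion~\eqref{eq:parabolic} appear there in Proposition~2.11, Remark~3.12 and the proof of Proposition~2.9, respectively. The strategy of inverting a conjugation map by first proving it injective was used by X.~He and G.~Lusztig~\cite{HL} for generalizations of Steinberg's cross-section. Step~2 was suggested by the holomorphic Lefschetz formula of M.~Atiyah and R.~Bott~\cite{AB} (see Remark~\ref{r:lefschetz}).

Section~\ref{s:main} contains the definitions and statements. The main theorem is proved in Section~\ref{s:proofs1}, and the connectedness theorem in Section~\ref{s:proofs2}.

\section{Main results}\label{s:main}

We write $\mathfrak{g}$, $\mathfrak{b}_+$ and $\mathfrak{n}_-$ for the Lie algebras of $G$, $\mathcal{B}_+$ and $\mathcal{N}_-$, and $\mathfrak{g}_\gamma$ for the root space of a root $\gamma$. Let $\Pi_+$ and $\Delta$ be the positive and the simple roots determined by $\mathcal{B}_+$, and put $r:=|\Delta|$. The relation $\gamma\leq\delta$ means that $\delta-\gamma\in\mathbb{Z}_{\geq0}\Delta$. Thus, for $\alpha\in\Delta$ and any root $\gamma$, we have $\alpha\leq\gamma$ exactly when the coefficient of $\alpha$ in $\gamma$ is positive. In an oriented graph, paths and cycles follow the arrows, a path may repeat vertices, and a loop counts as a cycle.

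\subsection{Solutions of Problem~\ref{problem}}\label{s:main1}

\begin{definition}[Voloshyn]\label{d:rational}
For $u\in W$, let $\Gamma(u)$ be the oriented graph on the set $u(\Pi_+)\cap\Pi_+$ with an arrow $\gamma\to\delta$ whenever $u^{-1}(\gamma)\leq\delta$. The element $u$ is \emph{rational} if $\Gamma(u)$ is acyclic.
\end{definition}

Rationality is also expressed in~\cite{V} through the sets $\nu^0:=u(\Pi_+)\cap\Pi_+$ and $\nu^k:=u(\Adj\nu^{k-1})\cap\Pi_+$, where $\Adj A$ consists of the positive roots that are $\leq$ some element of $A$. The recursion says that $\nu^k$ is the set of vertices of $\Gamma(u)$ with an arrow into $\nu^{k-1}$. Hence $u$ is rational if and only if $\nu^k$ is empty for large $k$.

\begin{definition}
For $u\in W$, let $Q(u)$ be the oriented graph on the set $\Delta$ with an arrow $\alpha\to\beta$ whenever $\alpha\leq u(\beta)$.
\end{definition}

The arrows of $Q(u)$ record the positive entries of the matrix of $u$ in the basis $\Delta$.

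\begin{proposition}\label{p:simple}
An element $u\in W$ is rational if and only if $Q(u)$ is acyclic.
\end{proposition}

Fix $u$ and $\overline{u}$, and consider the regular map
\begin{equation}
\Phi:\mathcal{N}_-\times\mathcal{B}_+\to G,\qquad \Phi(n,b):=nb\overline{u}n^{-1}.
\end{equation}
Its source and target are smooth, irreducible and of equal dimension. Let $\pi:\mathfrak{g}\to\mathfrak{n}_-$ be the projection along $\mathfrak{b}_+$. For $b\in\mathcal{B}_+$, put
\begin{equation}\label{eq:operator}
L_b:=\pi\circ\Ad_{b\overline{u}}:\mathfrak{n}_-\to\mathfrak{n}_-,\qquad D(b):=\det(1-L_b).
\end{equation}
Up to a nowhere vanishing factor, $D$ is the Jacobian determinant of $\Phi$; see~\eqref{eq:differential}. For $u=\id$ in Example~\ref{e:gl2}, one has $D(b)=1-b_{22}/b_{11}$.

\begin{theorem}\label{thm1}
For any $u\in W$ and any representative $\overline{u}$, the following conditions are equivalent:
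\begin{enumerate}[(i)]
\item $u$ is rational;
\item $\Phi$ is an open embedding;
\item $u$ is a solution of Problem~\ref{problem};
\item $D(b)\neq0$ for every $b\in\mathcal{B}_+$.
\end{enumerate}
\end{theorem}

Theorem~2.7 of~\cite{V} consists of the implication (i)$\Rightarrow$(iii) and of the implication (iii)$\Rightarrow$(i) for $\ell(u)\geq\ell(w_0)-2$. The three steps of our proof are the following propositions.

\begin{proposition}\label{p:injective}
If $Q(u)$ is acyclic, then $\Phi$ is injective.
\end{proposition}

\begin{proposition}\label{p:jacobian}
If $u$ is a solution, then $D$ has no zeros on $\mathcal{B}_+$.
\end{proposition}

\begin{proposition}\label{p:cycle}
If $Q(u)$ has a cycle, then $D$ has a zero on $\mathcal{B}_+$.
\end{proposition}

\subsection{Combinatorics of rational elements}\label{s:main2}

Let $\Gamma(W)$ be the graph on the set of rational elements in which $u$ and $v$ are adjacent when $uv^{-1}$ is a simple reflection. The next statement is \cite[Theorem~2.14]{V}; here $W$ acts on the span of the roots.

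\begin{theorem}[Voloshyn]\label{thm2}
The graph $\Gamma(W)$ is connected, and $u\mapsto w_0uw_0$ is an involutive automorphism of it that fixes $w_0$. It has a vertex other than $w_0$ exactly when $w_0\neq-\id$.
\end{theorem}

\section{Characterization of solutions}\label{s:proofs1}

We prove the four propositions of Section~\ref{s:main1}, which are independent of one another, and then combine them.

\subsection{Proof of Proposition~\ref{p:simple} (Reduction to simple roots)}

\begin{proof}
A finite oriented graph has a cycle if and only if it has an infinite path. If $\alpha_0\to\alpha_1\to\cdots$ is an infinite path in $Q(u)$, then $u(\alpha_1)\to u(\alpha_2)\to\cdots$ is one in $\Gamma(u)$.

Conversely, let $u(\gamma_0)\to u(\gamma_1)\to\cdots$ be an infinite path in $\Gamma(u)$, so that $\gamma_i\in\Pi_+$ and $\gamma_i\leq u(\gamma_{i+1})$. Choose a simple root $\alpha_0\leq\gamma_0$. Once a simple root $\alpha_i\leq\gamma_i$ is chosen, it has a positive coefficient in $u(\gamma_{i+1})$. By linearity, it has a positive coefficient in $u(\alpha_{i+1})$ for some simple root $\alpha_{i+1}\leq\gamma_{i+1}$. This gives an infinite path $\alpha_0\to\alpha_1\to\cdots$ in $Q(u)$.
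\end{proof}

\subsection{Preliminaries}

The remaining proofs rely on the following textbook facts.

\paragraph{Algebraic geometry.} All varieties are irreducible and defined over $\mathbb{C}$; see \cite[Chapter~II]{Sh}, and \cite[III.9]{M} for Zariski's main theorem.
\begin{itemize}
\item[(A1)] An injective morphism between varieties of equal dimension is birational. If the target is smooth, it is an open embedding by Zariski's main theorem.
\item[(A2)] A rational map from a smooth variety to a projective variety is regular outside a closed subset of codimension at least $2$.
\item[(A3)] A rational function on a smooth variety that is regular outside a closed subset of codimension at least $2$ is regular everywhere.
\end{itemize}

\paragraph{Lie theory.} For $J\subseteq\Delta$, let $\mathcal{P}_J\supseteq\mathcal{B}_+$ be the parabolic subgroup whose negative roots are those in the span of $J$. Put $\mathcal{N}_J:=\mathcal{N}_-\cap\mathcal{P}_J$, so that $\mathcal{N}_\Delta=\mathcal{N}_-$ and $\mathcal{N}_\emptyset=\{1\}$. See~\cite{H,Sp} for the next two facts.
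\begin{itemize}
\item[(L1)] A positive root that is not simple is a sum of two positive roots. If $\gamma$, $\delta$ and $\gamma+\delta$ are roots, then $[\mathfrak{g}_\gamma,\mathfrak{g}_\delta]=\mathfrak{g}_{\gamma+\delta}$.
\item[(L2)] The group $\mathcal{N}_J$ is generated by the subgroups $\exp\mathfrak{g}_{-\beta}$ with $\beta\in J$.
\end{itemize}

\subsection{Proof of Proposition~\ref{p:injective} (Injectivity)}

\begin{proof}
For $J\subseteq\Delta$, let $J'$ be the set of vertices of $Q(u)$ with an arrow into $J$. If $\beta\in J$, then the root $u(\beta)$ is negative or lies in the span of $J'$. In both cases $\exp\mathfrak{g}_{-u(\beta)}\subseteq\mathcal{P}_{J'}$, so (L2) gives
\begin{equation}\label{eq:parabolic}
\overline{u}\,\mathcal{N}_J\,\overline{u}^{-1}\subseteq\mathcal{P}_{J'}.
\end{equation}
Suppose that $\Phi(n_1,b_1)=\Phi(n_2,b_2)$. Then $n:=n_2^{-1}n_1$ satisfies
\[
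n=b_2\,(\overline{u}n\overline{u}^{-1})\,b_1^{-1}.
\]
By~\eqref{eq:parabolic}, $n\in\mathcal{N}_J$ implies $n\in\mathcal{N}_{J'}$. Apply this $r$ times, starting from $J=\Delta$. We arrive at the set of initial vertices of paths of length $r$ in $Q(u)$, which is empty because $Q(u)$ is acyclic. Hence $n=1$, and $(n_1,b_1)=(n_2,b_2)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:jacobian} (The Jacobian determinant)}

\begin{proof}
Let $U_0\subseteq G$ be a dense open set on which $N$ and $B$ are regular and~\eqref{eq:dec} holds. We will show that $1/(D\circ B)$ extends to a regular function on $G$.

Let $X:=G/\mathcal{B}_+$ be the flag variety, and put $d:=\dim X$. By (A2), the map $F(g):=N(g)\mathcal{B}_+$ extends to a morphism $F:U\to X$, where $U\supseteq U_0$ is open and $G\setminus U$ has codimension at least $2$. For $g\in U$, define linear maps $p_g,q_g:\mathfrak{g}\to T_{F(g)}X$ by
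\[
p_g(\xi):=\frac{d}{dt}\Big|_{t=0}e^{t\xi}F(g),\qquad
q_g(\xi):=\frac{d}{dt}\Big|_{t=0}F(e^{t\xi}g).
\]
Both depend regularly on $g\in U$, and $p_g$ is surjective because $G$ acts transitively on $X$.

Let $g\in U_0$, $n:=N(g)$ and $b:=B(g)$. To first order in $t$, write $N(e^{t\xi}g)=ne^{tx}$ and $B(e^{t\xi}g)=e^{ty}b$, with $x\in\mathfrak{n}_-$ and $y\in\mathfrak{b}_+$. Differentiating~\eqref{eq:dec} gives
\begin{equation}\label{eq:differential}
\Ad_{n^{-1}}\xi=x+y-\Ad_{b\overline{u}}x.
\end{equation}
Translation by $n$ identifies $\mathfrak{n}_-\cong\mathfrak{g}/\mathfrak{b}_+$ with $T_{F(g)}X$. Under this identification, $p_g(\xi)=\pi(\Ad_{n^{-1}}\xi)$ and $q_g(\xi)=x$. Applying $\pi$ to~\eqref{eq:differential}, we get
\begin{equation}\label{eq:pq}
p_g=(1-L_b)\circ q_g.
\end{equation}
In particular $D(b)\neq0$, so $h:=1/(D\circ B)$ is a regular function on $U_0$.

Now take any $g_0\in U$, and choose $\xi_1,\dots,\xi_d\in\mathfrak{g}$ whose images under $p_{g_0}$ form a basis of $T_{F(g_0)}X$. By~\eqref{eq:pq}, for $g\in U_0$ near $g_0$,
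\[
h(g)=\frac{q_g(\xi_1)\wedge\dots\wedge q_g(\xi_d)}{p_g(\xi_1)\wedge\dots\wedge p_g(\xi_d)}.
\]
This is a ratio of two regular sections of the line bundle $F^*(\bigwedge^dTX)$ on $U$, and the denominator does not vanish at $g_0$. Hence $h$ is regular on $U$, and by (A3) it is regular on $G$.

The regular function $h(\Phi(n,b))\,D(b)$ on $\mathcal{N}_-\times\mathcal{B}_+$ equals $1$ on the image of the map $(N,B):U_0\to\mathcal{N}_-\times\mathcal{B}_+$. That map is injective by~\eqref{eq:dec}, so its image is dense by (A1). Therefore $h(\Phi(n,b))\,D(b)=1$ for all $(n,b)$, and $D$ has no zeros.
\end{proof}

\subsection{Proof of Proposition~\ref{p:cycle} (Shortest cycles)}

\begin{lemma}\label{l:span}
Let $\alpha\in\Delta$ and $\gamma\in\Pi_+$ satisfy $\alpha\leq\gamma$. Then every $\Ad\mathcal{B}_+$-stable subspace of $\mathfrak{g}$ that contains $\mathfrak{g}_{-\gamma}$ also contains $\mathfrak{g}_{-\alpha}$.
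\end{lemma}

\begin{proof}
If $\gamma\neq\alpha$, use (L1) to write $\gamma=\gamma'+\gamma''$ with $\gamma',\gamma''\in\Pi_+$ and $\alpha\leq\gamma'$. The subspace contains $[\mathfrak{g}_{\gamma''},\mathfrak{g}_{-\gamma}]=\mathfrak{g}_{-\gamma'}$, and we conclude by induction on the height of $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cycle}]
Let $S=\{\alpha_i\mid i\in\mathbb{Z}/m\mathbb{Z}\}$ be the vertex set of a shortest cycle in $Q(u)$, with arrows $\alpha_{i-1}\to\alpha_i$. Any other arrow between vertices of $S$ would create a shorter cycle. Hence $\alpha_{i-1}$ is the only element of $S$ that occurs in the positive root $u(\alpha_i)$.

Choose nonzero vectors $f_i\in\mathfrak{g}_{-\alpha_i}$. Since $\Ad_{\overline{u}}f_i$ spans $\mathfrak{g}_{-u(\alpha_i)}$, the vector $L_bf_i$ lies in the sum of the spaces $\mathfrak{g}_{-\delta}$ with $\delta\in\Pi_+$ and $\delta\leq u(\alpha_i)$. The only such $\delta$ in the span of $S$ is $\alpha_{i-1}$. Therefore
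\begin{equation}\label{eq:shift}
L_bf_i\in c_i(b)f_{i-1}+\bigoplus_{\delta\in\Pi_+\setminus\mathbb{Z}S}\mathfrak{g}_{-\delta},
\end{equation}
where $c_i$ is a regular function on $\mathcal{B}_+$. By Lemma~\ref{l:span}, the span of the vectors $\Ad_{b\overline{u}}f_i$, $b\in\mathcal{B}_+$, contains $f_{i-1}$, so $c_i$ is not identically zero. As $\mathcal{B}_+$ is irreducible, we may fix $b$ with $c_i(b)\neq0$ for all $i$.

For $z\in\mathbb{C}^\Delta$, let $A_z$ be the operator on $\mathfrak{n}_-$ that multiplies $\mathfrak{g}_{-\delta}$ by $\prod_\alpha z_\alpha^{k_\alpha}$, where $\delta=\sum_\alpha k_\alpha\alpha$. Consider the polynomial
\[
P(z):=\det(1-A_zL_b).
\]
We have $P(0)=1$. On the other hand, take $z_{\alpha_{i-1}}=1/c_i(b)$ for all $i$, and $z_\alpha=0$ for $\alpha\notin S$. Then $A_zL_bf_i=f_{i-1}$ by~\eqref{eq:shift}, so $A_zL_b$ fixes $\sum_if_i$ and $P(z)=0$.

Thus $P$ is nonconstant and has a nonzero constant term. It is therefore not a unit in the ring of Laurent polynomials, and so it vanishes at some $z\in(\mathbb{C}^\times)^\Delta$. The simple roots are linearly independent, so there is $a\in\mathcal{H}$ with $\alpha(a)^{-1}=z_\alpha$ for all $\alpha\in\Delta$. Then $L_{ab}=A_zL_b$, and $D(ab)=P(z)=0$.
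\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}
If $u$ is rational, then $\Phi$ is injective by Propositions~\ref{p:simple} and~\ref{p:injective}, and (A1) gives (ii). If (ii) holds, the two components of $\Phi^{-1}$ are rational maps $N$ and $B$ satisfying~\eqref{eq:dec}, which is (iii). The implication (iii)$\Rightarrow$(iv) is Proposition~\ref{p:jacobian}. Finally, (iv)$\Rightarrow$(i) follows from Propositions~\ref{p:cycle} and~\ref{p:simple}.
\end{proof}

\begin{remark}\label{r:formula}
The maps $N$ and $B$ can be computed explicitly. For $k\in\mathcal{N}_-\mathcal{B}_+$, let $[k]_-$ be its factor in $\mathcal{N}_-$. Let $u$ be rational and $g=\Phi(n,b)$. The rational map
\[
\varphi_g:\mathcal{N}_-\dashrightarrow\mathcal{N}_-,\qquad \varphi_g(m):=[gm\overline{u}^{-1}]_-,
\]
is defined at $n$ and fixes it, so each of its iterates is defined on a dense open set. Since $\varphi_g(nm)=n[b\overline{u}m\overline{u}^{-1}]_-$, the inclusion~\eqref{eq:parabolic} shows that $\varphi_g$ sends $n\mathcal{N}_J$ into $n\mathcal{N}_{J'}$ wherever the formula is defined. Hence $N(g)=\varphi_g^{\,r}(m)$ for a generic $m\in\mathcal{N}_-$, and $B(g)$ is then read off from~\eqref{eq:dec}.
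\end{remark}

\begin{remark}
If $u$ is rational, then~\eqref{eq:parabolic} shows that $L_b$ sends the Lie algebra of $\mathcal{N}_J$ into that of $\mathcal{N}_{J'}$, so $L_b$ is nilpotent. Conversely, if $L_b$ is nilpotent for a generic $b$, then $D\equiv1$, and $u$ is rational by Theorem~\ref{thm1}. This converse was anticipated in \cite[Remark~3.12]{V}.
\end{remark}

\begin{remark}\label{r:lefschetz}
The motivation for Proposition~\ref{p:jacobian} is as follows. For a holomorphic self-map $\varphi$ of the flag variety with nondegenerate fixed points, the formula of~\cite{AB} reads $\sum_{\varphi(x)=x}\det(1-d\varphi_x)^{-1}=1$. If there is only one fixed point, the determinant there must equal $1$. For any $u$, the fixed points of $\varphi_g$ correspond to the pairs $(n,b)$ with $\Phi(n,b)=g$, and the differential at such a point is $L_b$. Since $\varphi_g$ is only a rational map, the formula does not apply as stated, and the proof above does not use it.
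\end{remark}

\section{Combinatorial results}\label{s:proofs2}

We deduce Theorem~\ref{thm2} from Proposition~\ref{p:simple}. The plan is that of \cite[Section~4.1]{V}. Its main step is the lemma below, which is proved in \cite[Lemmas~4.2--4.4]{V}, and again for type $D$ in~\cite{ZY}, by converting cycles of $\Gamma(s_\alpha u)$ into cycles of $\Gamma(u)$. With $Q(u)$ in place of $\Gamma(u)$, no conversion is needed.

\begin{lemma}\label{l:ascent}
If $u\neq w_0$ is rational, then there is $\alpha\in\Delta$ such that $s_\alpha u$ is rational and $\ell(s_\alpha u)=\ell(u)+1$.
\end{lemma}

\begin{proof}
The set $I:=\{\alpha\in\Delta\mid u^{-1}(\alpha)>0\}$ is nonempty because $u\neq w_0$. Since $Q(u)$ is acyclic, some $\alpha\in I$ receives no arrow from $I$. We claim that $u(\alpha)<0$. Otherwise $u(\alpha)$ is a positive root with positive image under $u^{-1}$. By linearity, some simple root $\beta\leq u(\alpha)$ then lies in $I$, and $\beta\to\alpha$ is an arrow from $I$.

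As $\alpha\in I$, we have $\ell(s_\alpha u)=\ell(u)+1$ and $u(\alpha)\neq-\alpha$. Hence $s_\alpha u(\alpha)<0$, and no arrow of $Q(s_\alpha u)$ ends at $\alpha$. The reflection $s_\alpha$ changes only the coefficient of $\alpha$ in a root, so $Q(s_\alpha u)$ and $Q(u)$ have the same arrows between the vertices of $\Delta\setminus\{\alpha\}$. Thus $Q(s_\alpha u)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The graph $Q(w_0)$ has no arrows, so $w_0$ is rational. Repeated use of Lemma~\ref{l:ascent} joins every vertex of $\Gamma(W)$ to $w_0$.

The involution $\epsilon:=-w_0$ permutes $\Delta$ and carries $Q(u)$ isomorphically onto $Q(w_0uw_0)$. Since conjugation by $w_0$ permutes the simple reflections, it is an automorphism of $\Gamma(W)$.

Finally, $s_\alpha w_0$ sends $\epsilon(\alpha)$ to $\alpha$ and all other simple roots to negative roots. The only arrow of $Q(s_\alpha w_0)$ is therefore $\alpha\to\epsilon(\alpha)$, and $s_\alpha w_0$ is rational if and only if $\epsilon(\alpha)\neq\alpha$. By connectedness, $\Gamma(W)$ has a vertex other than $w_0$ if and only if $\epsilon\neq\id$.
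\end{proof}

\end{document}
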